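# A short proof of multilevel polarization over finite Abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahebi and Pradhan proved that Arıkan's transform over any finite Abelian group polarizes every discrete memoryless channel to coset channels. They deduced that polar codes achieve the symmetric capacity with block error probability at most $2^{-N^\beta}$, for every $\beta<1/2$. Earlier proofs first establish polarization through mutual information, and then obtain its speed by a second argument. We show that the first stage is unnecessary. One short lemma about coin tossing gives both the convergence and its speed, and one limit-point argument identifies the limit.

## 1. The theorem

Let $G$ be a finite Abelian group of order $q\ge2$. All channels have input alphabet $G$ and a finite output alphabet. Logarithms are to base 2 unless a base is shown.

For a channel $V$, let $I(V)$ be the mutual information between a uniform input and the output. For $d\in G$, let

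$$Z_d(V)=\frac1q\sum_{x,y}\sqrt{V(y|x)\,V(y|x+d)}\in[0,1].$$

Arıkan's transforms are

$$V^-(y_1,y_2|u)=\frac1q\sum_{v}V(y_1|u+v)V(y_2|v),\qquad V^+(y_1,y_2,u|v)=\frac1q V(y_1|u+v)V(y_2|v).$$

Fix a channel $W$. Let $B_1,B_2,\dots$ be independent fair signs, and let $\mathcal F_n=\sigma(B_1,\dots,B_n)$. Put $W_0=W$ and $W_{n+1}=W_n^{B_{n+1}}$.

Say that a sequence $t_n\ge0$ **tends to zero fast** if, for every $\beta\in(0,1/2)$, we have $t_n\le2^{-2^{\beta n}}$ for all large $n$.

**Theorem 1 (polarization).** *There is a random subgroup $H\le G$ such that, almost surely:*

1. *$Z_d(W_n)\to1$ for every $d\in H$;*
2. *$Z_d(W_n)$ tends to zero fast for every $d\notin H$;*
3. *$I(W_n)\to\log|G/H|$.*

The codes are those of Sahebi and Pradhan [1]. For $N=2^n$, Arıkan's encoder is the bijection $u\mapsto uG_N$ of $G^N$ given by $uG_1=u$ and

$$uG_{2N}=(u'G_N,\;u''G_N),\qquad u'_j=u_{2j-1}+u_{2j},\quad u''_j=u_{2j}.$$

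Let $U$ be uniform on $G^N$, and let $Y$ be the output of $N$ uses of $W$ on input $UG_N$. Write $W_N^{(i)}$ for the channel from $U_i$ to $(Y,U_1^{i-1})$.

A code is specified by subgroups $H_1,\dots,H_N$ and a set $M_i$ of coset representatives for each $H_i$.

- The message $m$ is uniform on $\prod_iM_i$, so the rate is $\frac1N\sum_i\log|G/H_i|$.
- An independent uniform dither $b\in\prod_iH_i$ is known at both ends. The encoder sends $(m+b)G_N$.
- For $i=1,\dots,N$ in turn, the decoder chooses $\hat u_i\in b_i+M_i$ to maximize $W_N^{(i)}(y,\hat u_1^{i-1}\mid\hat u_i)$. It outputs $\hat u-b$.

**Theorem 2 (coding).** *Fix $\beta\in(0,1/2)$. Let $H_i$ be the subgroup generated by*

$$\{d: Z_d(W_N^{(i)})>\delta_N\},\qquad \delta_N=\frac{2^{-N^\beta}}{qN}.$$

*For any choice of coset representatives, the block error probability is at most $2^{-N^\beta}$, and the rate tends to $I(W)$ as $N\to\infty$. The error bound also holds for some fixed dither.*

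## 2. Previous proofs and what is new

Arıkan [2] proved polarization for binary inputs, and Arıkan and Telatar [3] found its speed. Şaşoğlu, Telatar and Arıkan [4] treated groups of prime order, and Park and Barg [5] treated $\mathbb Z_{2^r}$.

Theorems 1 and 2 are due to Sahebi and Pradhan [1]. Their proof uses mutual-information supermartingales indexed by subgroups, chains of maximal subgroups, and estimates for quotient channels of prime order. Nasser and Telatar [6] extended the result to quasigroups by an entropy argument. Guo, Sayir, Qin and Guillén i Fàbregas [7] gave another proof for groups, based on a formula for the one-step change in mutual information. Recent work on connected compact groups [8] also uses a martingale and an entropy-increase inequality.

The simplest earlier route that I know has two stages.

1. Nasser's proof [9] gives convergence to coset channels. It gives no speed, so it does not by itself give reliable codes.
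2. The recursions for $Z_d$ are then fed into a fast-polarization theorem, for which Tal [10] gave a simplified proof.

Both stages are needed because the general fast-polarization theorems assume either almost sure convergence [10, 11] or a companion martingale [4, Lemma 3].

**What is new** is the proof, and specifically two points. First, Lemma 1 below is a fast-polarization theorem with no convergence or martingale hypothesis: convergence is part of its conclusion. Second, applying it once to each subgroup yields all of Theorem 1. I have not found either point in the literature.

| Task | Route through [9] and [10] | This paper |
|---|---|---|
| Convergence | Martingale convergence of $I(W_n)$; weak-$*$ compactness of a space of measures; continuity of $I$ and of $V\mapsto V^-$ on that space | Lemmas 1 and 2 |
| Form of the limit | Classification of the measures with $I(V^-)=I(V)$ | One finite-dimensional limit-point argument |
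| Speed | Lemma 2 and a separate fast-polarization theorem | No further step |
| Codes | Chain rule and union bound | The same |

No entropy inequality is used. Beyond elementary probability and the chain rule for mutual information, we use three textbook facts.

- **Strong law.** If $S_n$ counts the plus signs among $B_1,\dots,B_n$, then $S_n/n\to1/2$ almost surely.
- **Lévy's zero–one law.** For $A\in\sigma(B_1,B_2,\dots)$, we have $\mathbb P(A\mid\mathcal F_n)\to\mathbf 1_A$ almost surely. Remark 3 shows how to avoid even this.
- **Carathéodory.** The convex hull of a compact subset of $\mathbb R^k$ is compact.

**Borrowed ideas.** Lemma 2 is known, and we reprove it in full. Its recursions come from [4], and the maximum over the complement of a subgroup comes from the last appendix of [1]. Long runs of plus signs are used in [4, Lemma 2]. For a process $T_n$ started near zero, $\log(1/T_n)$ is compared with $2^{S_n}$ in [12, Lemma 22]. The series $R_n$ below is a perpetuity, a standard tool for random affine recursions. Taking limits of posterior distributions is an idea of [9], used here in a finite-dimensional form. Section 6 is the usual coding argument of [1, 2].

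## 3. A dichotomy for coin tossing

**Lemma 1.** *Let $T_n\in[0,1]$ be $\mathcal F_n$-measurable, and suppose that*

$$T_{n+1}\le T_n^2\ \text{ if }B_{n+1}=+,\qquad T_{n+1}\le qT_n\ \text{ if }B_{n+1}=-.$$

*Then, almost surely, either $T_n\to1$ or $T_n$ tends to zero fast.*

Think of $\log_q(1/T_n)$ as a fortune that doubles at each plus and pays at most 1 at each minus. The proof compares this fortune with the present value of all future payments.

*Proof.* Put

$$L_n=\log_q(1/T_n)\in[0,\infty],\qquad R_n=\sum_{j>n:\ B_j=-}2^{-(S_j-S_n)}.$$

The variable $R_n$ is independent of $\mathcal F_n$ and has the same law as $R_0$. It is almost surely finite, since $\mathbb ER_0=\sum_{j\ge1}\frac12(\frac34)^{j-1}=2$. By the definitions,

$$\begin{aligned}
L_{n+1}&\ge2L_n, & R_{n+1}&=2R_n &&\text{if }B_{n+1}=+,\\
L_{n+1}&\ge L_n-1, & R_{n+1}&=R_n-1 &&\text{if }B_{n+1}=-.
\end{aligned}$$

Hence

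$$L_n\ \ge\ L_n-R_n\ \ge\ 2^{S_n-S_m}(L_m-R_m)\qquad(n\ge m).\tag{1}$$

Let $A$ be the event that $L_m>R_m$ for some $m$. By (1) and the strong law, $T_n$ tends to zero fast almost surely on $A$.

Let $F(t)=\mathbb P(R_0<t)$. This nondecreasing function is positive for every $t>0$. Indeed, requiring the first $k$ signs to be plus gives $F(t)\ge2^{-k}F(2^kt)$, which is positive for large $k$. By independence,

$$F(L_n)=\mathbb P(R_n<L_n\mid\mathcal F_n)\le\mathbb P(A\mid\mathcal F_n).$$

By Lévy's law, the right side tends to 0 almost surely outside $A$. There $L_n\to0$, that is, $T_n\to1$. ∎

## 4. One process for each subgroup

For a subgroup $K\le G$, put $T_K(V)=\max_{d\notin K}Z_d(V)$. An empty maximum is 0.

**Lemma 2.** *$T_K(V^+)=T_K(V)^2$ and $T_K(V^-)\le q\,T_K(V)$.*

*Proof.* Let $\rho(x,x')=\sum_y\sqrt{V(y|x)V(y|x')}$, so that $Z_d(V)=\frac1q\sum_x\rho(x,x+d)$. Substituting the definition of $V^+$ and summing first over $u$ gives

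$$Z_d(V^+)=\frac1{q^2}\sum_{u,v}\rho(u+v,\,u+v+d)\,\rho(v,\,v+d)=Z_d(V)^2.$$

In the product $V^-(y_1,y_2|u)\,V^-(y_1,y_2|u+d)$, call the two summation variables $v$ and $v+a$. The square root of a sum is at most the sum of the square roots, so

$$Z_d(V^-)\le\frac1{q^2}\sum_{a,u,v}\rho(u+v,\,u+v+a+d)\,\rho(v,\,v+a)=\sum_aZ_{a+d}(V)\,Z_a(V).$$

If $d\notin K$, then $a$ and $a+d$ cannot both lie in $K$. So each of the $q$ terms is at most $T_K(V)$. ∎

## 5. Proof of Theorem 1

The group $G$ has finitely many subgroups. By Lemmas 1 and 2, the following therefore holds almost surely:

$$\text{for every }K\le G,\text{ either }T_K(W_n)\to1\text{ or }T_K(W_n)\text{ tends to zero fast.}\tag{2}$$

Fix a sign sequence satisfying (2). The rest of the proof is deterministic.

For a probability vector $p$ on $G$, let $h(p)$ be its entropy, and put

$$z_d(p)=\sum_x\sqrt{p(x)p(x+d)}=1-\frac12\sum_x\Bigl(\sqrt{p(x)}-\sqrt{p(x+d)}\Bigr)^2.\tag{3}$$

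Define the continuous map $\Phi(p)=\bigl(\log q-h(p),\,(z_d(p))_{d\in G}\bigr)$. By Bayes' rule, the vector

$$\phi_n=\bigl(I(W_n),\,(Z_d(W_n))_{d\in G}\bigr)$$

is the average of $\Phi(p)$ over the output of $W_n$, where $p$ is the posterior law of a uniform input. Thus $\phi_n$ lies in the convex hull of the image of $\Phi$, a fixed compact set.

Take any limit point of $(\phi_n)$, and write it as a finite convex combination

$$\bigl(\iota,(\zeta_d)_{d\in G}\bigr)=\sum_j\lambda_j\Phi(p_j),\qquad\lambda_j>0.$$

Let $H=\{d:\zeta_d=1\}$. By (3), $H$ consists of the translations that leave every $p_j$ invariant. So $H$ is a subgroup.

The sequence $T_H(W_n)$ has the limit point $\max_{d\notin H}\zeta_d<1$. By (2), it tends to zero fast. In particular, $\zeta_d=0$ for all $d\notin H$.

By (3) again, any two points in the support of $p_j$ therefore differ by an element of $H$. Since $p_j$ is also $H$-invariant, it is uniform on a coset of $H$. Hence $h(p_j)=\log|H|$ for all $j$, and $\iota=\log|G/H|$.

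Finally, we have shown that $H=\{d: Z_d(W_n)\not\to0\}$. This set is a measurable function of the signs, and it does not depend on the chosen limit point. So the bounded sequence $\phi_n$ has the single limit point $(\log|G/H|,\mathbf 1_H)$, and converges to it. Together with the fast decay of $T_H(W_n)$, this proves all three assertions. ∎

## 6. Proof of Theorem 2

**The synthetic channels.** In the system of length $2N$, the pairs $(U',Y_1^N)$ and $(U'',Y_{N+1}^{2N})$ are independent copies of the system of length $N$. Also, $U_1^{2i-2}$ is in bijection with the first $i-1$ coordinates of $U'$ and $U''$. Thus $(Y,U_1^{2i-2})$ amounts to the outputs of two independent uses of $W_N^{(i)}$, with inputs $U_{2i-1}+U_{2i}$ and $U_{2i}$. Up to relabelling outputs,

$$W_{2N}^{(2i-1)}=(W_N^{(i)})^-,\qquad W_{2N}^{(2i)}=(W_N^{(i)})^+.$$

So $W_n=W_N^{(J_n)}$, where $J_n-1$ has binary digits $B_1,\dots,B_n$, reading minus as 0 and plus as 1. The index $J_n$ is uniform on $\{1,\dots,N\}$.

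**Rate.** Since $UG_N$ is uniform on $G^N$, the chain rule gives

$$\mathbb E\,I(W_n)=\frac1N\sum_iI(U_i;Y,U_1^{i-1})=\frac1NI(U;Y)=I(W).$$

By Theorem 1 and bounded convergence, $\mathbb E\log|G/H|=I(W)$.

For $\beta<\gamma<1/2$ and large $N$, we have $2^{-N^\gamma}\le\delta_N\le1/2$. So Theorem 1 also shows that, almost surely,

$$H_{J_n}=H\quad\text{for all large }n,\tag{4}$$

where $H_{J_n}$ refers to the code of length $2^n$. The rate equals $\mathbb E\log|G/H_{J_n}|$. By (4) and bounded convergence, it tends to $I(W)$.

**Error probability.** The vector $U=m+b$ is uniform on $G^N$. Fix $i$, and write $V=W_N^{(i)}$ and $O=(Y,U_1^{i-1})$. Suppose that the first decoding error is at position $i$. Then $d=\hat u_i-U_i$ is a difference of distinct coset representatives, so $d\notin H_i$. Moreover, $V(O|U_i+d)\ge V(O|U_i)$.

For a fixed $d$, this last inequality holds with probability

$$\frac1q\sum_{u,o}V(o|u)\,\mathbf 1\{V(o|u+d)\ge V(o|u)\}\le Z_d(V).$$

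By the union bound and the definition of $H_i$,

$$\mathbb P(\text{error})\le\sum_{i=1}^N\sum_{d\notin H_i}Z_d(W_N^{(i)})\le Nq\,\delta_N=2^{-N^\beta}.$$

This probability is an average over $b$, so some fixed $b$ does at least as well. ∎

## 7. Remarks

The proofs above do not depend on these remarks.

**Remark 1 (the other formulations in [1]).** Put $p_K=\mathbb P(H=K)$. By Theorem 1, the sum $\sum_{d\notin K}Z_d(W_n)$ tends to zero fast if $H\le K$, and has limit at least 1 otherwise. Therefore

$$\lim_{n\to\infty}\mathbb P\Bigl(\sum_{d\notin K}Z_d(W_n)<2^{-2^{\beta n}}\Bigr)=\sum_{K'\le K}p_{K'}\qquad(0<\beta<1/2).$$

This is the rate-of-polarization statement of [1], with equality.

The sets $A_K=\{i:H_i=K\}$ give the partition of indices used there. Every $i\in A_K$ satisfies $\sum_{d\notin K}Z_d(W_N^{(i)})<2^{-N^\beta}$. By (4), $|A_K|/N\to p_K$. By (4) and Theorem 1, for each $\varepsilon>0$, all but $o(N)$ indices satisfy

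$$\bigl|I(W_N^{(i)})-\log|G/H_i|\bigr|<\varepsilon.$$

The wording in [1] omits these $o(N)$ exceptions, but they are unavoidable. If a binary erasure channel has erasure probability $e\in[1/4,3/4]$, then one of the erasure probabilities $e^2$ and $2e-e^2$ of its children lies in the same interval.

For an arbitrary block length $\ell$, take a power of two $N\in[\sqrt\ell,2\sqrt\ell)$, concatenate $\lfloor\ell/N\rfloor$ codewords, and pad. The rate still tends to $I(W)$, and the error probability is at most $N2^{-N^\beta}\to0$.

**Remark 2 (weak-$*$ convergence).** The proof also recovers the theorem of [9]. Given a continuous function $f$ on the simplex, append $f(p)$ and the coordinates of $p$ to $\Phi$. In Section 5, the mixture $\sum_j\lambda_jp_j$ is then the uniform law, so all cosets of $H$ receive equal weight. Thus the mean of $f$ at the posterior of $W_n$ converges to the average of $f$ over the uniform laws on the cosets of $H$. This holds for every $f$ on the single event (2).

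**Remark 3 (avoiding Lévy's law).** The last paragraph of the proof of Lemma 1 can be replaced by a counting argument. The whole proof then uses no martingale theory.

Fix an integer $k\ge1$, and let

$$E_n=\{1/k\le L_n\le k\},\qquad C_n=E_n\cap\{R_n<1/(2k)\}.$$

On $C_n$, the gap $L_n-R_n$ lies in $(1/(2k),k]$. It at least doubles at the next step, because $R_n<1$ forces $B_{n+1}=+$. By (1), a positive gap never decreases. So at most $1+\log(2k^2)$ of the events $C_n$ occur, and independence gives

$$F\bigl(1/(2k)\bigr)\sum_n\mathbb P(E_n)=\sum_n\mathbb P(C_n)\le1+\log(2k^2).$$

As before, a run of plus signs shows that $F(1/(2k))>0$. Apply the Borel–Cantelli lemma for every $k$: almost surely, $L_n$ has no limit point in $(0,\infty)$. Since $L_{n+1}\ge L_n-1$, either $L_n\to0$ or $L_n\to\infty$. In the second case $A$ occurs almost surely, because Fatou's lemma gives $\mathbb E\liminf_nR_n\le2$.
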